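\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Euler vector fields and curve configurations]{Euler vector fields and addition-deletion for quasihomogeneous curve configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $\A$ and $C$ be plane curves, with $C$ smooth. Under a
quasihomogeneity hypothesis, Schenck, Terao and Yoshinaga related the bundles
$\Der(\log \A)$ and $\Der(\log \A\cup C)$ by a short exact sequence. We give a
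local proof which computes no numerical invariants: at a point of $\A\cap C$, the
Euler vector field of the singularity restricts to a generator of the cokernel.
The proof uses only the Leibniz rule and unique factorization, and it applies on
every smooth complex surface.
\end{abstract}
\maketitle

\section{Introduction}

A reduced curve $Y$ on a smooth complex surface $X$ determines a sheaf of vector
fields tangent to $Y$, which goes back to Saito \cite{slog}:

\begin{defn}
The sheaf $\Der(\log Y)\subseteq \TT_X$ has stalks
\[
\Der(\log Y)_p=\{\theta\in \TT_{X,p}\mid \theta(h)\in\langle h\rangle\},
\]
where $h\in\OO_{X,p}$ is a reduced equation of $Y$ (a unit if $p\notin Y$).
\end{defn}

We write $\TT_Y$ for the sheaf of derivations of $\OO_Y$; for smooth $Y$ this is
$\OO_Y(-K_Y)$. A field $\theta\in\Der(\log Y)_p$ preserves $\langle h\rangle$, so
it induces a derivation of $\OO_{X,p}/\langle h\rangle$, its \emph{restriction} to
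$Y$. We work with analytic sheaves. On $\p^2$ all sheaves and maps in our exact
sequences are algebraic, and exactness is the same in the two categories.

\subsection{Addition-deletion sequences}
Terao's addition-deletion method \cite{t} compares the derivations of a hyperplane
arrangement with those of a deletion and a restriction, by means of a left exact
sequence \cite[\S4.3]{ot}. In $\p^2$, the corresponding sequence of sheaves is
also right exact. This was proved for lines by Schenck \cite{sch}, and for
quasihomogeneous arrangements of lines and conics by Schenck and Toh\v{a}neanu
\cite{st}. For curves of any degree, the result is:

\begin{thm}[Schenck--Terao--Yoshinaga {\cite[Theorem 1.5]{sty}}]\label{sty}
Let $\A\subseteq\p^2$ be a finite union of smooth curves, and let
$C\not\subseteq\A$ be a smooth curve of degree $n$. Put $R=(\A\cap C)_{red}$. If
$\A$ and $\A\cup C$ have only quasihomogeneous singularities, there is an exact
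sequence
\[
0\longrightarrow \Der(\log\A)(-n)\longrightarrow \Der(\log\A\cup C)
\longrightarrow \OO_C(-K_C-R)\longrightarrow 0.
\]
\end{thm}

The proof in \cite{sty} is a degree count. A snake lemma argument shows that the
cokernel is locally free on $C$. Its Hilbert polynomial is found from the two
Jacobian schemes, using the equality $\mu=\tau$ of Milnor and Tjurina numbers at
quasihomogeneous points, the formula for the Milnor number of a union, and
B\'ezout's theorem. Riemann--Roch and adjunction then give its degree. Finally, the
cokernel lies in $\OO_C(-K_C-R)$ and has the same degree, so the two agree.

Dimca \cite[Theorem 2.3]{d} extended this count to arbitrary singularities, with a
correction term built from $\mu-\tau$. He deduced that it is enough for $\A\cup C$
to be quasihomogeneous along $C$, since the branches of a weighted homogeneous germ
are weighted homogeneous \cite[Remark 2.4]{d}. Pokora \cite[\S6]{p} studies the
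companion inclusion $\Der(\log\A\cup C)\subseteq\Der(\log\A)$, and finds the degree
of its cokernel from Chern classes and the same Milnor number formula.

\subsection{Statement of results}
The count can be replaced by a single vector field, as the following example
suggests.

\begin{exm}\label{first}
Let $\A=V(y-x^2)$ and $C=V(y)$ in $\C^2$. The field $x\partial_x+2y\partial_y$ is
tangent to both curves. Its restriction $x\partial_x$ to $C$ has a simple zero,
although the curves meet with multiplicity two. So it generates $\TT_C(-R)$.
\end{exm}

\begin{thm}\label{main}
Let $\A$ and $C$ be reduced curves without common components on a smooth complex
surface $X$, with $C$ smooth at the points of $R=(\A\cap C)_{red}$. If $\A\cup C$
is quasihomogeneous at each point of $R$, then restriction to $C$ gives an exact
sequence
\begin{equation}\label{seq}
0\longrightarrow \Der(\log\A)(-C)\longrightarrow \Der(\log\A\cup C)
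\longrightarrow \TT_C(-R)\longrightarrow 0.
\end{equation}
\end{thm}

Theorem~\ref{sty} is the case $X=\p^2$, where $\OO_X(-C)\simeq\OO_{\p^2}(-n)$ and
$\TT_C=\OO_C(-K_C)$. The proof consists of two short lemmas in \S2 and the opening
of \S3, and it quotes none of the results above. In \S3.1, which the proof does not
use, we show that the hypothesis on the singularities is also necessary.

Several ingredients are familiar. Lemma~\ref{leibniz} is standard (see for example
\cite[Lemma 6.1]{p}), the kernel is computed as for hyperplanes in \cite{ot}, and
the vanishing of restricted fields along $R$ is observed in \cite{sty}. For lines
through a point, restricting the Euler derivation is a well known device; compare
the Euler multiplicity of Abe, Terao and Wakefield \cite{atw}. What we add is that
the weighted Euler field proves surjectivity for curves, so that no global argument
is needed.

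\section{Quasihomogeneous curve germs}

Let $\OO=\C\{x,y\}$, a unique factorization domain.

\begin{lem}\label{leibniz}
Let $f,g\in\OO$ be coprime and let $\theta$ be a vector field. Then
$\theta(fg)\in\langle fg\rangle$ if and only if $\theta(f)\in\langle f\rangle$ and
$\theta(g)\in\langle g\rangle$.
\end{lem}

\begin{proof}
We have $\theta(fg)=f\theta(g)+g\theta(f)$, which gives one implication. If $fg$
divides this sum, then $f$ divides $g\theta(f)$, and hence $\theta(f)$. The same
holds with $f$ and $g$ exchanged.
\end{proof}

\begin{defn}\label{qh}
A reduced curve $Y$ is \emph{quasihomogeneous} at $p$ if, in some holomorphic
coordinates $x,y$ centered at $p$, it has a reduced equation
$h=\sum_{ai+bj=d}c_{ij}x^iy^j$ with rational weights
$a,b>0$.\footnote{Allowing other weights $(a,b)\neq(0,0)$ gives no further
singularities. If both are negative, change signs. If $ab\le0$, the exponents of
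$h$ lie on a line of direction $(|b|,|a|)$, so $h$ is a monomial times a unit. A
reduced singular germ of this kind is the node $xy=0$.}
The \emph{Euler field} $E=ax\partial_x+by\partial_y$ then satisfies
$E(h)=d\cdot h$, so $E\in\Der(\log Y)_p$.
\end{defn}

\begin{lem}\label{euler}
Let $C$ be a smooth branch of a quasihomogeneous germ $(Y,p)$. Then $E$ is tangent
to $C$, and its restriction is a nonzero constant multiple of $t\partial_t$, for
some local coordinate $t$ on $C$ centered at $p$.
\end{lem}

\begin{proof}
Tangency follows from Lemma~\ref{leibniz}. Since $C$ is smooth, one of $x,y$, say
$x$, restricts to a local coordinate $t$ on $C$. As $E(x)=ax$, the restriction of
$E$ is $at\partial_t$.
\end{proof}

\section{Proof of the main theorem}

Fix $p\in X$, and let $f,g\in\OO_{X,p}$ be reduced equations of $C$ and $\A$; they
are coprime. A bar will denote restriction to $C$. By Lemma~\ref{leibniz},
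\[
\Der(\log\A\cup C)=\Der(\log\A)\cap\Der(\log C),
\]
so $\theta\mapsto\bar\theta$ defines an $\OO_X$--linear map
$\rho\colon\Der(\log\A\cup C)\to\TT_C$. We find its kernel and image at $p$.

\smallskip
\noindent\emph{The kernel.} We have $\bar\theta=0$ exactly when $f$ divides
$\theta(x)$ and $\theta(y)$, that is, when $\theta=f\eta$ for some vector field
$\eta$. Such a field is always tangent to $C$. It is tangent to $\A$ exactly when
$g$ divides $f\eta(g)$, or equivalently $\eta(g)$. So the kernel is
$f\cdot\Der(\log\A)_p$. Multiplication by $f$ is injective, and therefore
$\ker\rho\simeq\Der(\log\A)(-C)$.

\smallskip
\noindent\emph{The image at $p\notin R$.} If $p\notin C$ there is nothing to prove.
Otherwise $p\notin\A$. Given $\delta\in\TT_{C,p}$, lift $\delta(\bar x)$ and
$\delta(\bar y)$ to $u,v\in\OO_{X,p}$, and put $\theta=u\partial_x+v\partial_y$. By
the chain rule, $\overline{\theta(h)}=\delta(\bar h)$ for all $h$. Taking $h=f$
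shows that $\theta$ is tangent to $C$, and $\bar\theta=\delta$. So the image is
$\TT_{C,p}=\TT_C(-R)_p$.

\smallskip
\noindent\emph{The image at $p\in R$.} Let $t$ be a local coordinate on $C$
centered at $p$, so that $\TT_C(-R)_p$ is generated by $t\partial_t$. The series
$\bar g(t)$ has finite order $m\geq1$, so its derivative has order $m-1$. If
$\theta\in\Der(\log\A\cup C)_p$ and $\bar\theta=c(t)\partial_t$, then
$\theta(g)\in\langle g\rangle$ restricts to $c\,\bar g'\in\langle t^m\rangle$,
which forces $c(0)=0$. So the image is contained in $\TT_C(-R)_p$. By
Lemma~\ref{euler} it contains a generator of $\TT_C(-R)_p$, namely the restriction
of the Euler field of $\A\cup C$. This proves Theorem~\ref{main}, and with it
Theorem~\ref{sty}. \qed

\subsection{Necessity of quasihomogeneity}
Only the appeal to Lemma~\ref{euler} used quasihomogeneity. Thus \eqref{seq} is
always defined and left exact, and the only issue is surjectivity at the points of
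$R$. To settle it we use a theorem of Saito \cite{s}: if $h\in\C\{x,y\}$ defines an
isolated singularity and $h\in\langle\partial_xh,\partial_yh\rangle$, then $V(h)$
is quasihomogeneous.

\begin{prop}\label{converse}
Let $X$, $\A$, $C$, $R$ be as in the first sentence of Theorem~\ref{main}, and let
$p\in R$. If $\Der(\log\A\cup C)_p\to\TT_C(-R)_p$ is surjective, then $\A\cup C$ is
quasihomogeneous at $p$.
\end{prop}

\begin{proof}
Choose coordinates with $C=V(y)$, and a field $\theta\in\Der(\log\A\cup C)_p$
restricting to $x\partial_x$. Then
\[
\theta=(x+yu)\partial_x+yv\partial_y\quad\text{and}\quad\theta(g)=wg
\]
for some $u,v,w\in\OO$. Setting $y=0$ gives $w(0)=m$, where $m=\ord g(x,0)\geq1$.
Now $\theta(yg)=(v+w)yg$. If $v(0)\neq-m$, then $v+w$ is a unit, and Saito's
theorem applies to $yg$.

Suppose that $v(0)=-m$. We show that $p$ is a node. First we find a second
invariant curve, by the classical recursion of Briot and Bouquet. For a formal
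series $\phi=\sum_{k\geq1}\phi_ky^k$, the element $z=x-\phi(y)$ divides $\theta(z)$
in $\C[[x,y]]$ exactly when
\[
\phi+y\,u(\phi,y)-y\,v(\phi,y)\,\phi'=0.
\]
The coefficient of $y^k$ on the left is $(1+mk)\phi_k$ plus a polynomial in
$\phi_1,\dots,\phi_{k-1}$, so a solution exists.

Write $g=z^eh$ in $\C[[x,y]]$, with $z\nmid h$. Since $g$ divides $\theta(g)$ and
$z$ divides $\theta(z)$, we have $\theta(h)=sh$ for some series $s$. Restricting
this equation to $y=0$ and to $z=0$ gives
\[
s(0)=\ord h(x,0)\geq0\quad\text{and}\quad s(0)=-m\ord h(\phi(y),y)\leq0.
\]
So both orders vanish, and $h$ is a unit. The reduced germ $g$ remains reduced in
$\C[[x,y]]$, hence $e=1$. Since $z(x,0)=x$, the curve $\A$ is smooth and transverse
to $C$. Thus $p$ is a node, which is quasihomogeneous.
\end{proof}

\section{Examples}

\begin{exm}
Let $X=\p^1\times\p^1$, let $\Sigma\subseteq\p^1$ consist of $k$ points, and put
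$\A=(\Sigma\times\p^1)\cup(\p^1\times\Sigma)$. Then
$\Der(\log\A)\simeq\OO_X(2-k,0)\oplus\OO_X(0,2-k)$. The diagonal $C$ meets $\A$ in
$k$ points, and at each of them $\A\cup C$ has the homogeneous equation $xy(x-y)$.
Theorem~\ref{main} gives
\[
0\to\OO_X(1-k,-1)\oplus\OO_X(-1,1-k)\to\Der(\log\A\cup C)\to\OO_{\p^1}(2-k)\to0.
\]
\end{exm}

\begin{exm}\label{three}
The analogous statement fails in dimension three, even for planes. In $\C^3$ take
$\A=V(xyz(x+y+z))$ and $C=V(x+y)$. In the coordinates $x,z$ on $C$ we have
$R=V(xz)$. A field tangent to $\A$ near the origin has the form
$xu\partial_x+yv\partial_y+zw\partial_z$, and tangency to $V(x+y+z)$ forces
$u(0)=v(0)=w(0)$. So the field $x\partial_x$ on $C$ is tangent to $R$, but is not
the restriction of a field tangent to $\A\cup C$.
\end{exm}

\noindent{\bf Concluding remarks}
\begin{enumerate}
\item The first question at the end of \cite{sty} asks about other surfaces and
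higher dimensions. By Theorem~\ref{main} the sequence holds on every smooth
surface, with no need for compactness or an ample line bundle.
Example~\ref{three}, an instance of a familiar phenomenon for arrangements, shows
that quasihomogeneity alone is not enough in higher dimensions.
\item For smooth $C\subseteq\p^2$, Dimca \cite{d} shows that \eqref{seq} is exact
precisely when the sum over $R$ of $(\mu-\tau)_p(\A\cup C)-(\mu-\tau)_p(\A)$ is
zero. By Proposition~\ref{converse}, this happens only when all the numbers
$(\mu-\tau)_p(\A\cup C)$, $p\in R$, are themselves zero.
\end{enumerate}

\end{document}
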